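\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Maximal non-central sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ball's cube slicing theorem to all hyperplanes that meet the inscribed ball. For each $0\le t\le1$ we find the best dimension-free upper bound for the volume of a section of the unit cube at distance $t/2$ from the centre. It is the larger of $2/(t+\sqrt{2-t^2})$ and $\sqrt{6/\pi}\,e^{-3t^2/2}$, and there are two phase transitions, at $t_1\approx0.036$ and $t_2\approx0.331$. Outside $(t_1,t_2)$, the maximal sections in every dimension are those whose hyperplane contains a face of codimension two. Inside this interval, they are orthogonal to a main diagonal in all sufficiently high dimensions.
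\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n=[-\frac12,\frac12]^n$, where $n\ge2$. The subject of this article is the \emph{section function}
\[
\sigma(\uu,t)=\mathrm{Vol}_{n-1}\big(\{\mathbf x\in Q_n:\langle\mathbf x,\uu\rangle=t/2\}\big),\qquad \uu\in S^{n-1},\ t\ge0.
\]
The hyperplane meets the inscribed ball of $Q_n$ exactly when $t\le1$. If $\uu$ has at least two non-zero coordinates, then
\begin{equation}\label{eq:polya}
\sigma(\uu,t)=\frac2\pi\int_0^\infty\cos(t\xi)\prod_{i=1}^n\sinc(u_i\xi)\dd\xi,
\end{equation}
where $\sinc x=\frac{\sin x}{x}$. For the main diagonal direction $\mathbf d_n=(1,\ldots,1)/\sqrt n$ this is the Laplace--P\'olya integral $J_n(r)=\frac1\pi\int_\R\sinc^n x\cos(rx)\dd x$, up to scaling:
\begin{equation}\label{eq:G}
\sigma(\mathbf d_n,t)=\sqrt n\,J_n(t\sqrt n)\longrightarrow G(t):=\sqrt{\frac6\pi}\,e^{-3t^2/2}\qquad(n\to\infty).
\end{equation}

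\subsection{Earlier work}

Central sections are well understood. Hadwiger~\cite{Had} and Hensley~\cite{Hen} showed that $\sigma(\uu,0)\ge1$. Ball~\cite{Ball} proved that
\begin{equation}\label{eq:ball}
\sigma(\uu,0)\le\sqrt2,
\end{equation}
with equality for $\uu=(1,1,0,\ldots,0)/\sqrt2$. Tang and Tkocz~\cite{TT} recently gave an elementary proof of \eqref{eq:ball}, and Vu Khac Ky~\cite{Ky} treated central sections of all dimensions. Ambrus and G\'argy\'an~\cite{AG1,AG2} used estimates on the decay of $J_n$ to decide which diagonal central sections are locally extremal.

V.~Milman asked whether the extremal sections at a prescribed distance from the centre are orthogonal to a diagonal of some face; see \cite{KK1} and the survey \cite{NT}. K\"onig and Koldobsky~\cite{KK1} found the extremal sections for $n=2,3$, where non-diagonal ones already occur. In arbitrary dimension, the main diagonal is maximal for hyperplanes close to a vertex, at distances of order $\sqrt n$, by results of Moody, Stone, Zach and Zvavitch~\cite{MSZZ}, K\"onig~\cite{K} and Pournin~\cite{P1}. Pournin~\cite{P2} studied the local extremality of diagonal sections near the centre.

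For $t\le1$, K\"onig and Rudelson~\cite{KR} proved a dimension-free lower bound. From above, \eqref{eq:ball} implies $\sigma(\uu,t)\le\sqrt{2/(1+t^2)}$, see \cite{KK2}, but this is sharp only for $t=0$ and $t=1$. To our knowledge, the sharp dimension-free upper bound was not known for any $0<t<1$.

\subsection{New results}

For $0\le t\le1$ put
\[
\alpha=\alpha(t)=\frac{\sqrt{2-t^2}+t}2,\qquad \beta=\beta(t)=\frac{\sqrt{2-t^2}-t}2,\qquad B(t)=\frac1{\alpha(t)}.
\]
Then $\mathbf b_t=(\alpha,\beta,0,\ldots,0)$ is a unit vector. The corresponding hyperplane contains the face $\{x_1=\frac12,\ x_2=-\frac12\}$ of $Q_n$, and $\sigma(\mathbf b_t,t)=B(t)$. The equation $B(t)=G(t)$ has two solutions in $[0,1]$, namely $t_1\approx0.036$ and $t_2\approx0.331$, and $G>B$ exactly between them.

\begin{theorem}\label{th:main}
For every $n\ge2$, $\uu\in S^{n-1}$ and $0\le t\le1$,
\begin{equation}\label{eq:main}
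\sigma(\uu,t)\le\max\Big\{\frac{2}{t+\sqrt{2-t^2}},\ \sqrt{\frac6\pi}\,e^{-3t^2/2}\Big\}.
\end{equation}
Equality holds if and only if $t\notin(t_1,t_2)$ and $\uu=\mathbf b_t$, up to permuting the coordinates and changing their signs.
\end{theorem}

By \eqref{eq:G}, the bound is the best one independent of $n$ for every $t\in[0,1]$. Outside $(t_1,t_2)$ the theorem identifies the maximal sections in every dimension. On the remaining interval we identify them in high dimensions.

\begin{theorem}\label{th:diag}
For each $t\in(t_1,t_2)$ there is an $n_0(t)$ such that for $n\ge n_0(t)$, the function $\sigma(\cdot,t)$ attains its maximum on $S^{n-1}$ exactly at the main diagonal directions.
\end{theorem}

Thus Milman's question on maximal sections has a negative answer in every dimension for $t\in(0,t_1]\cup[t_2,1)$, and an affirmative one in high dimensions for $t\in(t_1,t_2)$. Competition between a two-dimensional and a Gaussian extremiser also governs central sections of $\ell_p$-balls as $p$ varies~\cite{BE}. Here the two alternate twice. We do not settle the case $t>1$, nor the low dimensions for $t\in(t_1,t_2)$.

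The proof follows Ball's scheme of treating small coordinates by Fourier analysis and large ones directly. The difficulty is that near $t_2$ many directions come within one or two percent of the bound. Section~\ref{sec:small} deals with small coordinates, Sections~\ref{sec:one} and~\ref{sec:two} with one and two dominant coordinates, and Section~\ref{sec:rest} with the remaining directions. Section~\ref{sec:end} completes the proofs and gives an estimate for Eulerian numbers.

The argument uses the values of finitely many one-dimensional integrals of explicit functions, most of them in Table~\ref{tab:fourier}. They were evaluated by ordinary numerical quadrature, and are rounded in the direction that weakens the estimate.

\section{Preliminaries}\label{sec:prelim}

By symmetry we assume that $u_1\ge u_2\ge\cdots\ge u_n\ge0$, and we write
\[
a=u_1,\qquad b=u_2,\qquad v=\sqrt{1-a^2},\qquad s=\sqrt{1-a^2-b^2}.
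\]
Let $U,U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$. Then $\sigma(\uu,\cdot)$ is twice the density of $\sum u_iU_i$. It is log-concave, and non-increasing on $[0,\infty)$. With $Y=\sum_{i\ge2}u_iU_i$,
\begin{equation}\label{eq:one}
\sigma(\uu,t)=\frac1a\,\Pro(|t-Y|\le a).
\end{equation}

The function $B$ is convex and decreasing, with $B(1)=1$, $B'(0.33)>-0.53$ and $B'(\frac13)>-0.52$. The function $G$ is concave on $[0,\frac13]$, while $G'\le-1.16$ on $[\frac13,\frac23]$ and $G(\frac23)<0.71$. Moreover,
\[
G(0)=1.3819\ldots,\quad G(\tfrac15)=1.3014\ldots,\quad G(\tfrac13)=1.16981\ldots,\quad B(\tfrac13)=1.1711\ldots
\]
Hence $B>G$ on $[\frac13,1]$. On $[0,\frac13]$ the function $G-B$ is concave, negative at the endpoints and positive at $\frac15$, where $\alpha=\frac45$. This justifies the definition of $t_1$ and $t_2$.

For $\frac12<a<\alpha(t)$ our goal is to show that
\begin{equation}\label{eq:goal}
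\sigma(\uu,t)<B(t)\qquad\text{or}\qquad\sigma(\uu,t)\le G(t)-10^{-4}.
\end{equation}

We also need some facts about $\sinc$. Put $\gamma(\xi)=e^{-\xi^2/6}$, so that $G(t)=\frac2\pi\int_0^\infty\cos(t\xi)\gamma(\xi)\dd\xi$. Let $\sinc_+$ be equal to $\sinc$ on $[0,\pi]$ and to $0$ afterwards. By Euler's product,
\[
\sinc_+x=\gamma(x)e^{-\lambda(x^2)},\qquad\lambda(z)=\sum_{k\ge2}\frac{\zeta(2k)}{k\pi^{2k}}z^k,
\]
where $\lambda=\infty$ for $z\ge\pi^2$. For $y=z/\pi^2<1$ we have $\lambda(z)\le-\log(1-y)-y+0.06y^2\le-\log(1-y^2)$. Therefore
\begin{equation}\label{eq:sinc}
\gamma(x)\Big(1-\frac{x^4}{\pi^4}\Big)\le\sinc_+x\le\gamma(x)e^{-x^4/180}.
\end{equation}
The functions $g_q(y)=\sinc_+^q(y/\sqrt q)$ increase with $q$ to $g_\infty=\gamma$. Beyond the first zero we use
\begin{equation}\label{eq:K}
\max_{x\ge\pi}|\sinc x|<\mu:=0.2173,\qquad\int_\pi^\infty|\sinc x|^3\dd x<K:=0.0189.
\end{equation}
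Finally, $\cos_+$ and $\cos_-$ are the positive and negative parts of the cosine. For $t\le\frac13$ and $\xi\ge0$,
\begin{equation}\label{eq:cos}
\cos_+(t\xi)\ge\cos\frac\xi3\cdot\mathbf 1_{\{\xi\le3\pi/2\}},\qquad\cos_-(t\xi)\le\Big(\frac\xi3-\frac\pi2\Big)_+.
\end{equation}

\section{Directions with small coordinates}\label{sec:small}

\begin{proposition}\label{prop:small}
Let $a\le\frac12$ and $P=\sum u_i^4$. Then $\sigma(\uu,t)\le G(t)-P/50$ for $0\le t\le\frac13$, and $\sigma(\uu,t)<B(t)$ for $\frac13\le t\le1$.
\end{proposition}

\begin{proof}
Let $\varphi(\xi)=\prod\sinc(u_i\xi)$ and $\varphi_0(\xi)=\prod\sinc_+(u_i\xi)$. We have $P\le\frac14$, and \eqref{eq:sinc} gives
\[
\gamma\big(1-e^{-P\xi^4/180}\big)\le\gamma-\varphi_0\le P\gamma\,\xi^4/\pi^4.
\]
Let $t\le\frac13$. By \eqref{eq:cos} and the concavity of $1-e^{-Px}$ in $P$,
\begin{align*}
\frac2\pi\int_0^\infty\cos(t\xi)(\gamma-\varphi_0)\dd\xi
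&\ge\frac{8P}\pi\int_0^{3\pi/2}\cos\frac\xi3\,\big(1-e^{-\xi^4/720}\big)\gamma\dd\xi-\frac{2P}{\pi^5}\int_{3\pi/2}^\infty\Big(\frac\xi3-\frac\pi2\Big)\xi^4\gamma\dd\xi\\
&\ge(0.069-0.019)P.
\end{align*}
The difference $\varphi-\varphi_0$ vanishes for $\xi\le\pi/a$ and equals $\varphi$ afterwards. As in Haagerup's method~\cite{Haa}, we apply the AM--GM inequality with weights $u_i^2=1/q_i$, omitting the zero coordinates:
\begin{equation}\label{eq:side}
|\varphi-\varphi_0|\le\gamma\,\mathbf 1_{\{a\xi>\pi\}}+\sum_i\frac1{q_i}|\sinc(u_i\xi)|^{q_i}\mathbf 1_{\{u_i\xi>\pi\}}.
\end{equation}
Here $q_i\ge4$, and the first indicator is at most $P\xi^4\pi^{-4}\mathbf 1_{\{\xi\ge2\pi\}}$. So by \eqref{eq:K},
\[
\frac2\pi\int_0^\infty|\varphi-\varphi_0|\dd\xi\le\frac{2P}{\pi^5}\int_{2\pi}^\infty\xi^4\gamma\dd\xi+\frac{2K}\pi\sum_iu_i^4\,q_i^{3/2}\mu^{q_i-3}\le(0.009+0.021)P.
\]
In view of \eqref{eq:polya}, the first claim follows.

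For larger $t$, use \eqref{eq:side} again, together with $x\sinc^4x\le|\sinc x|^3$:
\[
\Big|\frac{\partial}{\partial t}(\sigma-G)\Big|\le\frac2\pi\int_0^\infty\xi|\varphi-\gamma|\dd\xi\le\frac{108}{\pi^5}+\frac6\pi e^{-2\pi^2/3}+\frac{2K}\pi\sum_iu_i^2q_i\mu^{q_i-4}<0.41.
\]
Thus $\sigma(\uu,t)\le G(t)+0.41(t-\frac13)<B(t)$ on $[\frac13,\frac23]$. For $t\ge\frac23$ we have $\sigma(\uu,t)\le\sigma(\uu,\frac23)<1\le B(t)$.
\end{proof}

\section{One dominant coordinate}\label{sec:one}

The next lemma is proved by comparing densities through their crossings, a method used for slabs by Barthe and Koldobsky~\cite{BK}.

\begin{lemma}\label{lem:tail}
If $X$ has an even log-concave density and $\E X^2=\frac13$, then $\Pro(|X|>z)\ge\frac47(1-z)$ for $0\le z\le1$.
\end{lemma}

\begin{proof}
Let $0<z<1$, let $f$ be the density of $|X|$, and put $\eta=\int_z^\infty f$. Then $\eta>0$, since otherwise $\E X^2\le z^2/3$. Define $l=\eta/f(z)$ and $f_0(x)=f(z)e^{-(x-z)/l}$.

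The functions $f$ and $f_0$ agree at $z$ and have the same integral over $[z,\infty)$. By log-concavity, $f(z)\le f\le f_0$ on $[0,z]$. Hence there is a $y\in[0,z]$ for which $f_1=\min\{f_0,f_0(y)\}$ is a probability density on $[0,\infty)$. On each of $[0,z]$ and $[z,\infty)$, the difference $f-f_1$ has integral zero and is first non-negative, then non-positive. Therefore
\[
1\le3\int_0^\infty x^2f_1(x)\dd x=L^2\omega^2,\quad\text{where }L=y+l,\ \ \rho=\frac lL\in(0,1],\ \ \omega=\sqrt{1+3\rho^2+2\rho^3}.
\]
Using $e^x\ge1+x$, we get
\[
\eta=\rho e^{-(z-y)/l}=\rho e^{-(\omega-1)/\rho}e^{(L\omega-l-z)/l}\ge\omega e^{-(\omega-1)/\rho}\Big(1-\frac z{L\omega}\Big)\ge\omega e^{-(\omega-1)/\rho}(1-z).
\]
The logarithmic derivative of $\omega e^{-(\omega-1)/\rho}$ with respect to $\rho$ equals
\[
\frac{(1-\rho)\big(\rho(2\rho^2+5\rho+2)-3(1+\rho)\omega\big)}{\omega^2(\omega+1)},
\]
which is non-positive because $\omega\ge2\rho$. The value at $\rho=1$ is $\sqrt6\,e^{1-\sqrt6}>\frac47$.
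\end{proof}

\begin{proposition}\label{prop:one}
Let $\frac12<a<\alpha(t)$. If $a\ge\frac45$ or $t\ge\frac12$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
If $a\le t$, then \eqref{eq:one} gives $\sigma(\uu,t)\le\frac1{2a}<1\le B(t)$. Let $a>t$ and put $z(a)=(a-t)/\sqrt{1-a^2}$. This function is increasing and convex on $[t,\alpha]$, since $z''=(3a-t-2a^2t)/v^5$, and $z(\alpha)=1$. By \eqref{eq:one},
\begin{equation}\label{eq:half}
\sigma(\uu,t)\le\frac{1+\Pro(|Y|/v\le z(a))}{2a}.
\end{equation}

Suppose first that $a\ge\frac45$, so that $t>\frac15$. Let $M=\max\{B(t),G(t)-10^{-4}\}$. By Lemma~\ref{lem:tail} it suffices to prove that $aM-\frac57-\frac27z(a)>0$. This expression is concave in $a$ and non-negative at $a=\alpha$, so we only have to check that it is positive at $a=\max\{t,\frac45\}$. For $t\ge\frac45$ this is clear. For $t\le\frac45$ it says that
\[
M>\frac{115}{84}-\frac{25}{42}\,t.
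\]
The right side is $1.25$ at $t=\frac15$ and less than $1.1727$ at $t=0.33$, whereas $G(0.33)>1.1736$ and $B(0.33)>1.1728$. The inequality now follows from the concavity of $G$ on $[\frac15,0.33]$, and from $B'>-0.53$ on $[0.33,1]$.

Suppose next that $\frac12\le t<a\le\frac45$. By \eqref{eq:ball}, the probability in \eqref{eq:half} is at most $\sqrt2\,z(a)$. The function $2aB(t)-1-\sqrt2\,z(a)$ is concave in $a$ and positive at $a=t$. It is also positive at $a=\frac45$: use $B\ge1$ if $t\ge0.55$, and $B\ge1.07$ otherwise.
\end{proof}

\section{Two dominant coordinates}\label{sec:two}

Let $Z=\sum_{i\ge3}u_iU_i$ and $\ell(c)=\E(Z-c)_+$. By Archimedes' theorem, $Z$ has the law of $RU$, where $R$ is independent of $U$ and is the length of the corresponding weighted sum of independent uniform points of $S^2$; cf.~\cite{KKw}. The even moments of $Z$ are at most those of the Gaussian variable with the same variance. Its first absolute moment is at least the Gaussian one, by a theorem of Lata\l a and Oleszkiewicz~\cite{LO}, which is also the basis of~\cite{TT}. In terms of $R$,
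\begin{equation}\label{eq:moments}
\E R^2=s^2,\qquad\E R^4\le\tfrac53s^4,\qquad\E R^8\le\tfrac{35}3s^8,\qquad\E R\ge\kappa s,
\end{equation}
where $\kappa=\sqrt{8/(3\pi)}>0.9213$.

\begin{lemma}\label{lem:ell}
For all $c\in\R$, $\theta\in[0,1]$ and $d>0$,
\begin{gather}
\ell(c)\ge-\theta c+\theta(1-\theta)\kappa s,\label{eq:lin}\\
\ell(c)\ge-\tfrac45c+0.156s,\qquad\ell(c)\ge-\tfrac3{20}c+0.1255s,\label{eq:better}\\
\ell(d)\le s^8/(40d^7).\label{eq:far}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:lin}, take expectations in $(RU-c)_+\ge(RU-c)\mathbf 1_{\{U>1-2\theta\}}$. For \eqref{eq:far}, note that
\[
\ell(d)=\E\frac{(R-d)_+^2}{4R}\le\frac1{49}\Big(\frac79\Big)^9\frac{\E R^8}{d^7}.
\]

In \eqref{eq:better} we may assume that $s=1$. Since $\ell(-c)=\ell(c)+c$, we need $\ell(c)+\frac15c\ge0.156$ and $\ell(c)+\frac3{20}c\ge0.1255$. Both are trivial for $c\ge1$, and both follow from \eqref{eq:lin} with $\theta=\frac25$ for $c\le0.32$. Let $0.32\le c\le1$. For $R\ge c$,
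\begin{align*}
\frac{(1-c)^2}4+\frac{(1-c^2)(R^2-1)}8-\frac{(R-c)_+^2}{4R}&=\frac{(R-1)^2\big((1-c^2)R-2c^2\big)}{8R}\\
&\le\frac{(1-c^2)^2}{256c^2}(R^2-1)^2,
\end{align*}
where we used $(R+1)^2\ge4R$. The inequality between the outer terms persists for $R\le c$, because there the first term increases and the last one decreases with $R$. As $\E(R^2-1)^2\le\frac23$, we obtain
\[
\ell(c)+\theta c\ge\theta(1-\theta)+\frac{(c-1+2\theta)^2}4-\frac{(1-c^2)^2}{384c^2}.
\]
On $[0.32,1]$, the last two terms add up to at least $-0.004$ for $\theta=\frac15$, and to at least $-0.002$ for $\theta=\frac3{20}$.
\end{proof}

\begin{proposition}\label{prop:two}
If $t\le\frac12$, $a<\alpha(t)$, $a\le\frac45$ and $b\ge s$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Put $p=a+b$ and $m=a-b$. Then $2ab=1-s^2-m^2$, and for each $p_0>0$,
\begin{equation}\label{eq:tangent}
p=\sqrt{2-2s^2-m^2}\le\frac{p_0^2+2-2s^2-m^2}{2p_0}.
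\end{equation}
The assumptions give $a\ge1/\sqrt3$ and $b\ge\sqrt{(1-a^2)/2}$. Together with $m+3s\le a+b+s$, this yields
\[
p\ge\frac2{\sqrt3},\qquad2ab\ge a\sqrt{2-2a^2}\ge\frac23,\qquad m\le0.376,\qquad m+3s\le\sqrt3.
\]
Twice the density of $aU_1+bU_2$ at $x$ is $\big(2b-(|x|-m)_++(|x|-p)_+\big)/(2ab)$. Hence, for any number $L$,
\begin{equation}\label{eq:Phi}
\Phi(L):=2ab\big(L-\sigma(\uu,t)\big)=L(1-s^2-m^2)-p+m+N-F,
\end{equation}
where $N=\ell(m-t)+\ell(m+t)$ and $F=\ell(p-t)+\ell(p+t)$. By \eqref{eq:far},
\begin{equation}\label{eq:F}
F\le\frac{s^8}{40}\Big(\big(\tfrac2{\sqrt3}-t\big)^{-7}+\big(\tfrac2{\sqrt3}\big)^{-7}\Big)\le\frac{s^8}9+0.065\big(t-\tfrac13\big)_+.
\end{equation}

\smallskip
\emph{The range $\frac15\le t\le\frac12$.} Since $a\le\frac45$, we have $m\le\frac45-\sqrt{0.36-s^2}\le0.2+0.3s$ whenever $s\le0.3$. So the point $(s,m)$ lies in one of the three quadrilaterals of Table~\ref{tab:cells}. In each of them we use an estimate
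\[
N\ge(\theta-\theta')t-(\theta+\theta')m+ks,
\]
which comes from \eqref{eq:better} in the first row and from \eqref{eq:lin} in the others.

\begin{table}[h]
\[
\begin{array}{l|ccc|c}
\text{region}&\theta&\theta'&k&\Phi_0\ge\\\hline
s\ge0.3,\ \ 0\le m\le\frac18,\ \ m+3s\le\sqrt3&4/5&3/20&0.281&0.0008\\
s\ge0.3,\ \ \frac18\le m\le0.376,\ \ m+3s\le\sqrt3&2/3&0&0.2047&0.0009\\
0\le s\le0.3,\ \ 0\le m\le0.2+0.3s&4/5&0&0.147&0.003
\end{array}
\]
\caption{Linear estimates for $\frac15\le t\le\frac12$.}\label{tab:cells}
\end{table}

Apply \eqref{eq:tangent} with $p_0=\frac65$. At $t=\frac13$ and $L=1.1698$, the resulting lower bound for \eqref{eq:Phi} is
\[
\Phi_0=1.1698(1-s^2-m^2)-\frac{3.44-2s^2-m^2}{2.4}+(1-\theta-\theta')m+\frac{\theta-\theta'}3+ks-\frac{s^8}9.
\]
This is a concave function of $(s,m)$, and evaluating it at the vertices gives the last column of the table.

For $t\le\frac13$, concavity gives $G(t)\ge1.1698+0.987(\frac13-t)$. Moreover, $\theta-\theta'\le0.987\cdot2ab$ in each row. Indeed, $2ab\ge\frac23$ in the first; in the second $a\ge\frac35$, so $2ab\ge0.678$; and in the third $2ab\ge0.825$. Hence $\Phi(G(t))\ge\Phi_0$, and $\sigma(\uu,t)\le G(t)-0.0008$.

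For $t\ge\frac13$ we have $B(t)\ge1.1698-0.52(t-\frac13)$ and $\theta-\theta'>0.52+0.065$. Hence $\Phi(B(t))\ge\Phi_0>0$.

\smallskip
\emph{The range $t\le\frac15$.} Put $r=0.92s$ and $w=t+m<0.58$. If $w<r$, then applying \eqref{eq:lin} with $\theta=(r\pm t-m)/(2r)$ to the two terms of $N$ gives
\begin{equation}\label{eq:quad}
m+N\ge\frac{r^2+m^2+t^2}{2r}.
\end{equation}
For small $s$ we compare with $B=B(t)$. Take $p_0=\alpha+\beta$ in \eqref{eq:tangent}, and let $\chi=B-1/(2p_0)\in[0.89,1.061]$. We have $B\cdot(1-t^2)=p_0-t$ and $B-1/p_0\le\frac23\chi$. Therefore, for $s\le\frac15$,
\begin{equation}\label{eq:ridge}
\Phi(B)\ge\chi(t^2-m^2)+m-t+N-0.67\chi s^2.
\end{equation}
The inequality is strict when $s=0$, because then $m\ne t$. There are four cases.

\emph{Case 1: $w\ge r$ and $s\le\frac15$.} Apply \eqref{eq:lin} to $\ell(m-t)$ with $\theta=1-\chi w$. Then \eqref{eq:ridge} becomes
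\[
\Phi(B)\ge\chi s\big(0.92w(1-\chi w)-0.67s\big).
\]
The bracket is concave in $w$. For $s>0$ it is positive at $w=0.92s$ and at $w=0.58$. So $\Phi(B)>0$.

\emph{Case 2: $w<r$ and $s\le\frac18$.} Now $1/(2r)\ge\chi$, so \eqref{eq:quad} and \eqref{eq:ridge} give
\[
\Phi(B)\ge\chi t^2+\frac{(r-t)^2}{2r}-0.67\chi s^2\ge\frac{\chi r^2}{1+2\chi r}-0.67\chi s^2>0.
\]

\emph{Case 3: $w<r$ and $s\ge\frac18$.} Let $L=1.381-2.08t^2\le G(t)-10^{-4}$. By \eqref{eq:quad} and $p\le\sqrt{2-2s^2}-m^2/\sqrt8$,
\[
\Phi(L)\ge H(s)+m^2\Big(\frac1{1.84s}-1.028\Big)+t^2\Big(\frac1{1.84s}-2.08(1-s^2)\Big),
\]
where $H(s)=1.381(1-s^2)-\sqrt{2-2s^2}+0.46s-s^8/9$. The function $H$ is concave, $H(\frac18)>0$, and $H\ge0.03$ at $\frac14$ and at $1/\sqrt3$. For $s\le\frac14$ both brackets are positive. For $s\ge\frac14$ the second bracket is at least $-\frac12$, so its term is at least $-0.02$. The first bracket can be negative only if $s\ge0.52$; then $m\le0.18$, and its term is at least $-0.003$. So $\Phi(L)>0$.

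\emph{Case 4: $w\ge r$ and $s\ge\frac15$.} If $a\ge0.77$, then $\sigma(\uu,t)\le1/a<G(\frac15)-10^{-4}$. Otherwise $m\le0.32$. Let $L=1.381-0.403t\le G(t)-10^{-4}$. Use \eqref{eq:lin} for $\ell(m-t)$ with $\theta=\frac12$, the bound $t\ge0.92s-m$, and \eqref{eq:tangent} with $p_0=1.3$:
\[
\Phi(L)\ge1.381(1-s^2-m^2)-\frac{3.69-2s^2-m^2}{2.6}+0.403m+0.319s-\frac{s^8}9.
\]
The right side is concave. The point $(s,m)$ lies in the pentagon given by $s\ge\frac15$, $0\le m\le0.32$ and $0.92s-\frac15\le m\le\sqrt3-3s$, and at its five vertices the right side exceeds $0.001$.
\end{proof}

\section{The remaining directions}\label{sec:rest}

\begin{proposition}\label{prop:rest}
If $t\le\frac12$, $\frac12\le a\le\frac45$ and $b\le s$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
We keep the factor $\sinc(a\xi)$ in \eqref{eq:polya} intact and make use of its sign. For the non-zero coordinates with $i\ge2$ put $q_i=v^2/u_i^2$. Then $q_i\ge2$ and $\sum1/q_i=1$, so the function $\psi(\xi)=\prod_{i\ge2}\sinc(u_i\xi)$ satisfies
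\[
|\psi(\xi)|\le\sum_i\frac1{q_i}\Big(g_{q_i}(v\xi)+|\sinc(u_i\xi)|^{q_i}\mathbf 1_{\{u_i\xi>\pi\}}\Big).
\]
Moreover, $\psi\ge0$ on $[0,\xi_1]$, where $\xi_1=\max\{\pi/a,\pi\sqrt2/v\}\le2\pi/a$, and $\sinc(a\xi)\le0$ on $[\pi/a,\xi_1]$. Consequently,
\begin{equation}\label{eq:split}
\sigma(\uu,t)\le\sum_i\frac1{q_i}\big(I_{q_i}(t)+I^*_{q_i}(t)+\Theta(a,q_i)\big).
\end{equation}
The first two terms are
\[
I_q(t)=\frac2\pi\int_0^\infty\cos_+(t\xi)h_{a,q}(\xi)\dd\xi,\qquad
I^*_q(t)=\frac2\pi\int_{\pi/a}^\infty W_t(\xi)|\sinc(a\xi)|g_q(v\xi)\dd\xi,
\]
where $h_{a,q}(\xi)=\sinc_+(a\xi)g_q(v\xi)$, and $W_t(\xi)$ equals $\cos_-(t\xi)$ if $v\xi\le\pi\sqrt2$ and $1$ otherwise. The third term bounds $\frac2\pi\int_{\pi/u_i}^\infty|\sinc(a\xi)||\sinc(u_i\xi)|^{q_i}\dd\xi$. By $u_i\le a$, \eqref{eq:K} and H\"older's inequality with exponents $3$ and $\frac32$, we may take
\[
\Theta(a,q)=\frac{2K}\pi\Big(\frac q{av^2}\Big)^{1/3}\mu^{q-2}.
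\]
It remains to estimate $I_q+I_q^*+\Theta$ for each $q\ge2$.

\smallskip
\emph{The range $t\le\frac13$.} Since $h_{a,q}\le\gamma$, the inequalities \eqref{eq:cos} give $G(t)-I_q(t)\ge\Gamma(a,q)-\nu$, where
\[
\Gamma(a,q)=\frac2\pi\int_0^{3\pi/2}\cos\frac\xi3\,(\gamma-h_{a,q})\dd\xi,\qquad\nu=\frac2\pi\int_{3\pi/2}^\infty\Big(\frac\xi3-\frac\pi2\Big)\gamma\dd\xi<0.0016.
\]
Let $E(x)=\max_{\pi\le x'\le x}|\sinc x'|$ for $x\ge\pi$, and $E(x)=0$ for $x<\pi$. Substituting $y=v\xi$ shows that $I^*_q(t)$ is at most
\[
\Lambda(a,q)=\frac2{\pi v}\bigg(\int_0^{\pi\sqrt2}\cos_-\Big(\frac y{3v}\Big)E\Big(\frac{ay}v\Big)g_q(y)\dd y+\int_{\pi\sqrt2}^\infty E\Big(\frac{ay}v\Big)g_q(y)\dd y\bigg).
\]
We claim that $\Gamma\ge\Lambda+\Theta+0.0021$. This reduces to finitely many evaluations by the following monotonicity properties.

The function $\Lambda$ increases in both variables, since $y/(3v)<\pi$ in the first integral. The function $\Theta$ decreases in $q$, and on an interval of values of $a$ it is largest at an endpoint. Finally,
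\begin{equation}\label{eq:h}
h_{a,q}(\xi)=\gamma(\xi)\exp\big(-\lambda(a^2\xi^2)-q\lambda(v^2\xi^2/q)\big),
\end{equation}
and $\lambda$ is convex. So $\Gamma$ decreases in $q$. As a function of $a^2$, it is smallest at $a^2=1/(q+1)$ and increases afterwards.

In each row of Table~\ref{tab:fourier}, $\Gamma$ is evaluated at the largest $q$ and the listed value $a_0^2$. The function $\Lambda$ is evaluated at the largest $q$ and the largest $a$, and $\Theta$ at the smallest $q$. Every row verifies the claim. Hence
\begin{equation}\label{eq:third}
I_q(t)+I_q^*(t)+\Theta(a,q)\le G(t)-0.0005\qquad(t\le\tfrac13).
\end{equation}

\begin{table}[h]
\[
\begin{array}{cc|cc|cc}
a^2&q&a_0^2&\Gamma\ge&\Lambda\le&\Theta\le\\\hline
{[1/4,1/2]}&[2,9/4]&4/13&0.0251&0.0009&0.0215\\
{[1/4,1/2]}&[9/4,3]&1/4&0.0200&0.0019&0.0153\\
{[1/4,1/2]}&[3,5]&1/6&0.0130&0.0038&0.0054\\
{[1/4,1/3]}&[5,\infty]&1/4&0.0053&0.0017&0.0003\\
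{[1/3,1/2]}&[5,\infty]&1/3&0.0099&0.0075&0.0003\\
{[1/2,16/25]}&[2,9/4]&1/2&0.0318&0.0061&0.0230\\
{[1/2,16/25]}&[9/4,3]&1/2&0.0298&0.0087&0.0164\\
{[1/2,16/25]}&[3,5]&1/2&0.0270&0.0126&0.0058\\
{[1/2,16/25]}&[5,\infty]&1/2&0.0245&0.0190&0.0004
\end{array}
\]
\caption{Bounds for $\Gamma$, $\Lambda$ and $\Theta$.}\label{tab:fourier}
\end{table}

\emph{The range $\frac13\le t\le\frac12$.} By \eqref{eq:h} and convexity, $h_{a,q}\ge h_{a,2}\ge h:=h_{4/5,2}$. Therefore $-I_q'(t)\ge\frac2\pi\int_0^{\pi/(2t)}\xi\sin(t\xi)h\dd\xi$. Treating $t\le\frac25$ and $t\ge\frac25$ separately, we get
\[
-I_q'(t)\ge\frac2\pi\min\bigg\{\int_0^{5\pi/4}\xi\sin\frac\xi3\,h\dd\xi,\ \int_0^\pi\xi\sin\frac{2\xi}5\,h\dd\xi\bigg\}>0.82.
\]
The Lipschitz constant of $I_q^*$ is at most
\[
\frac2\pi\int_{\pi/a}^{2\pi/a}\xi|\sinc(a\xi)|\gamma(v\xi)\dd\xi=\frac2{\pi a^2}\int_\pi^{2\pi}|\sin x|\,e^{-x^2(a^{-2}-1)/6}\dd x<0.29,
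\]
because the middle expression increases with $a$ and equals $0.28\ldots$ at $a=\frac45$. Thus the left side of \eqref{eq:third} decreases at a rate of at least $0.53$ on $[\frac13,\frac12]$. At $t=\frac13$ it is smaller than $B(\frac13)$, and $B'>-0.52$, so it stays below $B(t)$. By \eqref{eq:split}, the proof is complete.
\end{proof}

\section{Proofs of the theorems, and Eulerian numbers}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $a\ge\alpha$, then \eqref{eq:one} gives $\sigma(\uu,t)\le1/a\le B(t)$. Equality holds if and only if $a=\alpha$ and $|t-Y|\le\alpha$ almost surely, that is, $\sum_{i\ge2}u_i\le\alpha-t=\beta$. Since $\sum_{i\ge2}u_i^2=\beta^2$, this means that $\uu=\mathbf b_t$.

If $a\le\frac12$, then \eqref{eq:main} holds strictly by Proposition~\ref{prop:small}. If $\frac12<a<\alpha$, then one of Propositions~\ref{prop:one}, \ref{prop:two} and \ref{prop:rest} applies. It gives \eqref{eq:goal}, so \eqref{eq:main} is again strict.
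\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diag}]
Fix $t\in(t_1,t_2)$, and for each $n$ choose a maximiser $\uu\in S^{n-1}$. By \eqref{eq:G} and \eqref{eq:main}, $\sigma(\uu,t)\to G(t)$. We have seen that $a>\frac12$ implies $\sigma(\uu,t)\le\max\{B(t),G(t)-10^{-4}\}<G(t)$. So $a\le\frac12$ for large $n$, and Proposition~\ref{prop:small} shows that $a\to0$.

Put $x_i=u_i^2$ and $f(x)=\sinc\sqrt x$. The derivatives of $f$ are bounded on $[0,\infty)$. Hence
\[
f'(x)f(y)-f(x)f'(y)=(x-y)D(x,y),
\]
where $D$ is bounded and continuous on $[0,\infty)^2$, and $D(0,0)=-\frac1{90}$. Differentiating \eqref{eq:polya} gives
\[
\frac{\partial\sigma}{\partial x_i}-\frac{\partial\sigma}{\partial x_j}=(x_i-x_j)\cdot\frac2\pi\int_0^\infty\xi^4\cos(t\xi)D(x_i\xi^2,x_j\xi^2)\prod_{k\ne i,j}\sinc(u_k\xi)\dd\xi.
\]
For small $a$, the indices $k\ne i,j$ can be divided into six groups, each with $\sum x_k\ge\frac1{10}$. Since $|\sinc x|\le(1+x^2/3)^{-1/2}$, the product is bounded by $(1+\xi^2/30)^{-3}$ in absolute value, which also justifies the differentiation. The product tends to $\gamma$ as $a\to0$. By dominated convergence, the factor multiplying $x_i-x_j$ tends, uniformly in $i$ and $j$, to
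\[
-\frac{G^{(4)}(t)}{90}=-\frac3{10}(3t^4-6t^2+1)G(t)<0.
\]
Thus, for large $n$, moving two unequal values $x_i$ and $x_j$ towards each other increases $\sigma$. It follows that $\uu=\mathbf d_n$.
\end{proof}

Let $A(m,l)$ be the number of permutations of $\{1,\ldots,m\}$ with $l-1$ ascents. Then $A(m,l)=m!\,J_{m+1}(2l-m-1)$, see \cite{AG2}. Applying Proposition~\ref{prop:small} to $\mathbf d_n$ shows that the middle Eulerian numbers lie below their normal approximation.

\begin{corollary}
Let $n\ge4$ and $|r|\le\sqrt n/3$. Then
\[
J_n(r)\le\sqrt{\frac6{\pi n}}\,e^{-3r^2/(2n)}-\frac1{50\,n^{3/2}}.
\]
In particular, if $l=(n+r)/2$ is an integer, then $A(n-1,l)/(n-1)!$ satisfies the same bound.
\end{corollary}

\end{document}
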